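\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Formal self-adjointness of Dirac operators]{Fundamental vector fields and the formal self-adjointness of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C30; Secondary 53C27, 53C05}
\keywords{Dirac operator, homogeneous space, torsion, Killing field, module frame}

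\begin{abstract}
Rieffel proved that the Dirac operator of an invariant Hermitian connection on a compact almost-Hermitian homogeneous space is formally self-adjoint exactly when the torsion has trace zero. We give a short proof by expanding the operator along the fundamental vector fields. It is then a sum of products of two skew operators, so its adjoint can be read off. The same expansion writes the torsion as a skew operator plus operators of rank at most one, so its trace can be read off too. The proof uses no Levi--Civita connection, no divergence theorem and no local frames, and the connection need not be invariant.
\end{abstract}

\maketitle

\section*{Introduction}

In order to compare Dirac operators on coadjoint orbits with those that physicists attach to matrix algebras, Rieffel \cite{R2} constructed them globally, in terms of modules of sections. His construction applies to any compact almost-Hermitian coset space $G/K$, with any invariant connection $\nabla$ that preserves the metric and the almost-complex structure. Such a connection usually has torsion, $T_\nabla$. The main theorem of \cite{R2}, its theorem~6.1, says that the Dirac operator $D^\nabla$ is formally self-adjoint if and only if $V\mapsto T_\nabla(U,V)$ has trace zero for every vector field $U$. Our aim is to give a simpler proof of this theorem.

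The criterion has a long history. Ikeda \cite{Ikd} treated invariant connections on homogeneous spin manifolds, with a condition on the linear map that describes the connection at the base point. For general spin manifolds, Friedrich and Sulanke \cite{FrS} showed that $D^\nabla$ is formally self-adjoint exactly when $\nabla$ has the same divergence as the Levi--Civita connection. (For these two papers I rely on the accounts in section~3.1 of \cite{Agr} and section~4 of \cite{PfS}, where the condition on the torsion is deduced from \cite{FrS}.)

The proof in \cite{R2} attaches a vector field to each pair of spinor fields, shows that these vector fields span, and compares $\nabla$ with the Levi--Civita connection. It then applies a divergence theorem, proved from an explicit formula for that connection. The shortest earlier proofs that I know are those of Nicolaescu, in section~1.1 of \cite{Ncl}, and of Hosmer, in section~5 of \cite{Hsm}, the latter for the Clifford bundle. Both show that $(D^\nabla)^*-D^\nabla$ is a Clifford multiplication. Hosmer subtracts the Levi--Civita Dirac operator, and takes its self-adjointness as known. Nicolaescu uses the formula for the adjoint of a covariant derivative, which comes from the divergence theorem, and removes the divergence and bracket terms at one point by choosing a synchronous local frame. So these short calculations also rest on the Levi--Civita connection and the divergence theorem.

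We dispense with both, and with the spanning argument, without lengthening the calculation. In their place we use only that $G$ preserves the measure and the metric. The first fact makes covariant differentiation along a fundamental vector field skew, with no correction term. The second makes the bracket term of the torsion part of a skew operator, which the trace does not see. The argument is global, and it needs neither the invariance of $\nabla$ nor the Lie-algebra formula for the torsion of an invariant connection.

The tools are not new. The frame of Proposition~\ref{frame} is the ``biframe'' that Rieffel uses, together with \eqref{measure}, to prove his divergence theorem (theorem~2.10 of \cite{R2}; see also theorem~8.4 of \cite{R1}). Reversing the two factors of $D^\nabla$ by the Leibniz rule is as in \cite{Ncl}. The operators $R_j$ in our proof are, up to sign, the operators that Kostant \cite{Kst} attached to Killing fields (see also chapter~VI and appendix~6 of \cite{KbN}). What I have not seen elsewhere is the use of this frame on $D^\nabla$ and $T_\nabla$ themselves, and in particular the identity \eqref{key} that links the two.

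In Section~\ref{sec1} we fix notation and construct the frame. In Section~\ref{sec2} we recall the definition of $D^\nabla$ and check its Leibniz rules, so that no result of \cite{R2} is assumed. Section~\ref{sec3} contains the proof of the theorem, followed by its consequences for the canonical connection and for coadjoint orbits.

\section{The fundamental vector fields}
\label{sec1}

Throughout, $G$ is a compact Lie group and $K$ is a closed subgroup, with Lie algebras $\fg$ and $\fk$. Neither group need be connected or semisimple. Fix an $\Ad$-invariant inner product on $\fg$, let $\fm=\fk^\perp$, and let $P$ be the orthogonal projection onto $\fm$. Let $A$ be the algebra of smooth real functions on $G/K$, regarded as functions on $G$. The vector fields on $G/K$ form the $A$-module
\[
\cT(G/K)=\{V\in C^\infty(G,\fm): V(xs)=\Ad_s^{-1}V(x)\text{ for }s\in K\}.
\]
For $V\in\cT(G/K)$ and a smooth vector-valued function $F$ on $G$, set
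\[
(\delta_VF)(x)=\tfrac{d}{dt}\big|_{t=0}F(x\exp(tV(x))).
\]
On $A$ this is the action of $V$ as a derivation, and $[V,W]$ will denote the commutator of vector fields as derivations. Since $xs\exp(tV(xs))=x\exp(tV(x))s$, the operator $\delta_V$ preserves equivariance under $K$. On $\cT(G/K)$ it is the canonical connection, $\nabla^c_V$.

Let $g_0$ be any $\Ad(K)$-invariant inner product on $\fm$. Applied pointwise it gives a $G$-invariant Riemannian metric, written $\ip{V}{W}_A$. Integrals are taken for the $G$-invariant probability measure on $G/K$.

The fundamental vector field of $X\in\fg$ is $\hat X(x)=-P\Ad_x^{-1}X$. Its flow is translation by $\exp(-tX)$, which preserves both the measure and the metric. Differentiating these two statements at $t=0$ gives
\begin{gather}
\int_{G/K}\delta_{\hat X}f=0, \label{measure}\\
\delta_{\hat X}\ip{V}{W}_A=\ip{[\hat X,V]}{W}_A+\ip{V}{[\hat X,W]}_A \label{killing}
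\end{gather}
for all smooth functions $f$ on $G/K$ and all $V,W\in\cT(G/K)$.

Fix a basis $\{X_j\}$ of $\fg$. For each $x$ the vectors $\hat X_j(x)$ span $\fm$. Hence the endomorphism $QV=\sum_j\hat X_j\ip{\hat X_j}{V}_A$ is symmetric and positive definite at each point, and so is invertible. On writing $V=QQ^{-1}V$ we obtain:

\begin{proposition}
\label{frame}
Set $W_j=Q^{-1}\hat X_j$. Then every $V\in\cT(G/K)$ satisfies
\begin{equation}
\label{expand}
V=\sum_j\hat X_j\ip{W_j}{V}_A.
\end{equation}
\end{proposition}

\section{Spinor fields and the Dirac operator}
\label{sec2}

The construction in this section is that of sections~4 and~5 of \cite{R2}, which follow chapter~5 of \cite{GVF}. From now on $(G/K,g_0,J)$ is almost Hermitian. That is, $J$ is a $g_0$-orthogonal operator on $\fm$ that commutes with $\Ad(K)$ and satisfies $J^2=-1$.

Let $\fm_J$ be $\fm$ with $i$ acting as $J$, and with the Hermitian inner product $g_0(X,Y)+ig_0(JX,Y)$. The spinor space $\cS$ is the complex exterior algebra of $\fm_J$, with its usual inner product. For $X\in\fm$ let $\epsilon(X)$ be exterior multiplication by $X$, so that $\epsilon(X)^*$ is contraction with $X$. Clifford multiplication is the real-linear map
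\[
\kappa(X)=i(\epsilon(X)+\epsilon(X)^*).
\]
Each $\kappa(X)$ is skew-adjoint, and $\kappa(X)1=iX$.

The unitary group of $\fm_J$ acts on $\cS$ by unitary algebra automorphisms $\rho(u)$. Conjugation by $\rho(u)$ takes $\epsilon(X)$ to $\epsilon(uX)$, and so takes $\kappa(X)$ to $\kappa(uX)$. Let $\dot\rho$ be the derivative of $\rho$. Then for $L$ in the Lie algebra $\mathfrak u(\fm_J)$ we have
\begin{equation}
\label{rho}
\dot\rho(L)^*=-\dot\rho(L),\qquad \dot\rho(L)\kappa(X)=\kappa(LX)+\kappa(X)\dot\rho(L).
\end{equation}

Let $\chi$ be a character of $K$. The spinor fields are the elements of
\[
\cS(G/K,\chi)=\{\psi\in C^\infty(G,\cS):\psi(xs)=\bar\chi(s)\rho(\Ad_s)^{-1}\psi(x)\text{ for }s\in K\}.
\]
They are the smooth sections of a vector bundle with fiber $\cS$, so their value at any one point can be prescribed. We write $\ip{\psi}{\varphi}_\cS$ for the pointwise inner product, and $\ip{\psi}{\varphi}$ for its integral over $G/K$. By the equivariance of $\kappa$, each $V\in\cT(G/K)$ acts pointwise on spinor fields by an operator $\kappa(V)$. If $\psi(x)=1$ then $(\kappa(V)\psi)(x)=iV(x)$. Therefore
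\begin{equation}
\label{faithful}
\kappa(V)=0\quad\text{only if}\quad V=0.
\end{equation}

We call a connection $\nabla$ on $\cT(G/K)$ \emph{Hermitian} if it commutes with $J$ and is compatible with $g_0$, that is,
\begin{equation}
\label{metric}
\delta_U\ip{V}{W}_A=\ip{\nabla_UV}{W}_A+\ip{V}{\nabla_UW}_A.
\end{equation}
Since $g_0$ and $J$ are constant on $G$, the canonical connection is Hermitian. So for any Hermitian $\nabla$ the difference $L_V=\nabla_V-\nabla^c_V$ is an $A$-linear skew operator commuting with $J$. It is thus given by a smooth $K$-equivariant function from $G$ to $\mathfrak u(\fm_J)$, and we can define a connection on $\cS(G/K,\chi)$ by
\[
\nabla^\cS_V\psi=\delta_V\psi+\dot\rho(L_V)\psi.
\]
Apply the product rule for $\delta_V$ to $\ip{\psi}{\varphi}_\cS$ and to $\kappa(W)\psi$, and add the corresponding identity of \eqref{rho}, with $L=L_V(x)$. This gives:

\begin{proposition}
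Let $\nabla$ be Hermitian. For all vector fields $V,W$ and spinor fields $\psi,\varphi$ we have
\begin{gather}
\delta_V\ip{\psi}{\varphi}_\cS=\ip{\nabla^\cS_V\psi}{\varphi}_\cS+\ip{\psi}{\nabla^\cS_V\varphi}_\cS, \label{unitary}\\
\nabla^\cS_V(\kappa(W)\psi)=\kappa(\nabla_VW)\psi+\kappa(W)\nabla^\cS_V\psi. \label{leibniz}
\end{gather}
\end{proposition}

A standard module frame is a finite family $\{E_k\}$ in $\cT(G/K)$ with $V=\sum_kE_k\ip{E_k}{V}_A$ for all $V$. One example is $\{Q^{-1/2}\hat X_j\}$.

\begin{definition}
The Dirac operator of $\nabla$ on $\cS(G/K,\chi)$ is $D^\nabla=\sum_k\kappa(E_k)\nabla^\cS_{E_k}$, where $\{E_k\}$ is a standard module frame.
\end{definition}

When we expand the subscript $E_k$ by \eqref{expand} we find that
\begin{equation}
\label{dirac}
D^\nabla=\sum_{j,k}\kappa\big(E_k\ip{E_k}{W_j}_A\big)\nabla^\cS_{\hat X_j}=\sum_j\kappa(W_j)\nabla^\cS_{\hat X_j}.
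\end{equation}
In particular $D^\nabla$ does not depend on the choice of $\{E_k\}$.

\section{The formal adjoint of the Dirac operator}
\label{sec3}

A formal adjoint of an operator $D$ on $\cS(G/K,\chi)$ is an operator $D^*$ on the same space such that $\ip{D\psi}{\varphi}=\ip{\psi}{D^*\varphi}$ for all $\psi,\varphi$. There is at most one, and $D$ is formally self-adjoint when $D^*=D$. The torsion
\[
T_\nabla(U,V)=\nabla_UV-\nabla_VU-[U,V]
\]
is $A$-bilinear, so $T^U_\nabla=T_\nabla(U,\cdot)$ is an endomorphism of the tangent bundle. Its trace is taken pointwise. For $G$-invariant $\nabla$, the last assertion below is theorem~6.1 of \cite{R2}.

\begin{theorem}
\label{main}
Let $\nabla$ be a Hermitian connection on the almost-Hermitian space $(G/K,g_0,J)$, not necessarily $G$-invariant, and let $\chi$ be any character of $K$. Set $\tau_\nabla=\sum_j\nabla_{\hat X_j}W_j$. Then
\[
(D^\nabla)^*=D^\nabla+\kappa(\tau_\nabla)\qquad\text{and}\qquad \trace(T^U_\nabla)=\ip{\tau_\nabla}{U}_A
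\]
for all $U\in\cT(G/K)$. Consequently $D^\nabla$ is formally self-adjoint on $\cS(G/K,\chi)$ if and only if $\trace(T^U_\nabla)=0$ for all $U$.
\end{theorem}

\begin{proof}
Integrate \eqref{unitary} with $V=\hat X_j$. By \eqref{measure} this gives $(\nabla^\cS_{\hat X_j})^*=-\nabla^\cS_{\hat X_j}$. Also $\kappa(W_j)^*=-\kappa(W_j)$. So \eqref{dirac} and \eqref{leibniz} give
\[
(D^\nabla)^*=\sum_j\nabla^\cS_{\hat X_j}\circ\kappa(W_j)=D^\nabla+\kappa(\tau_\nabla).
\]

Next, set $R_jV=\nabla_{\hat X_j}V-[\hat X_j,V]$, so that $T_\nabla(\hat X_j,V)=R_jV-\nabla_V\hat X_j$. Thus $R_j$ is $A$-linear, and subtracting \eqref{killing} from \eqref{metric} shows that it is skew. Apply $\nabla_V$ to $U=\sum_j\hat X_j\ip{W_j}{U}_A$, using \eqref{metric}. The terms containing $\nabla_VU$ cancel by \eqref{expand}, leaving
\[
0=\sum_j(\nabla_V\hat X_j)\ip{W_j}{U}_A+\sum_j\hat X_j\ip{\nabla_VW_j}{U}_A.
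\]
Adding this to $T_\nabla(U,V)=\sum_jT_\nabla(\hat X_j,V)\ip{W_j}{U}_A$ gives
\begin{equation}
\label{key}
T_\nabla(U,V)=\sum_j(R_jV)\ip{W_j}{U}_A+\sum_j\hat X_j\ip{\nabla_VW_j}{U}_A.
\end{equation}
As an operator on $V$ the first sum is skew, so its trace is $0$. The $j$-th term of the second sum has the form $V\mapsto\hat X_j\theta(V)$ with $\theta$ an $A$-linear functional, so its trace is $\theta(\hat X_j)$. Hence
\[
\trace(T^U_\nabla)=\sum_j\ip{\nabla_{\hat X_j}W_j}{U}_A=\ip{\tau_\nabla}{U}_A.
\]

By these two formulas and \eqref{faithful}, each of the two conditions in the last assertion is equivalent to $\tau_\nabla=0$.
\end{proof}

The theorem applies at once when the torsion is zero, and so to the Levi--Civita connection of the K\"ahler metric on a coadjoint orbit. The next two corollaries recover corollaries~6.6, 6.7 and~6.9 of \cite{R2}.

\begin{corollary}
Let $\nabla=\nabla^c+L$ be Hermitian, and let $\{E_k\}$ be a standard module frame. Then $D^\nabla$ is formally self-adjoint exactly when $\sum_kL_{E_k}E_k=0$. In particular $D^{\nabla^c}$ is formally self-adjoint.
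\end{corollary}

\begin{proof}
We have $(\nabla^c_V\hat X_j)(x)=P[V(x),\Ad_x^{-1}X_j]$, where the bracket is that of $\fg$. As an operator on $V(x)\in\fm$ this is skew for the $\Ad$-invariant inner product, and so has trace $0$. Since $R_j$ also has trace $0$, we get $\trace(T^U_{\nabla^c})=0$ for $U=\hat X_j$, and then for all $U$ by \eqref{expand}. Thus $\tau_{\nabla^c}=0$, and so $\tau_\nabla=\sum_jL_{\hat X_j}W_j$. This equals $\sum_kL_{E_k}E_k$ by the substitution made in \eqref{dirac}.
\end{proof}

\begin{corollary}
Let $G/K$ be a coadjoint orbit, with any invariant almost-Hermitian structure. Then $D^\nabla$ is formally self-adjoint for every $G$-invariant Hermitian connection $\nabla$ and every $\chi$.
\end{corollary}

\begin{proof}
Identify $\fg$ with its dual, so that $K$ is the stabilizer of some $Z\in\fg$ and $\fk$ is the centralizer of $Z$. By Theorem~\ref{main} the field $\tau_\nabla$ is determined by $g_0$ and $T_\nabla$, and so is $G$-invariant. It is therefore a constant function on $G$, whose value is fixed by $\Ad(K)$. Since $Z\in\fk$, this value commutes with $Z$, and so lies in $\fk\cap\fm=\{0\}$.
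\end{proof}

We close with two remarks on the scope of the proof of Theorem~\ref{main}. First, of the spinor fields it uses only the skewness of $\kappa$ together with \eqref{faithful}, \eqref{unitary} and \eqref{leibniz}. So it applies unchanged to Dirac operators twisted by any non-zero Hermitian vector bundle with compatible connection.

Second, if one admits charts then the same calculation gives the criterion of \cite{FrS, Ncl} on any Riemannian spin manifold. In a chart with volume density $\sigma$, replace $\hat X_j$ by $\sigma^{-1}\partial_j$ and $W_j$ by $\sigma\grad x^j$. Then \eqref{expand} holds, and so does \eqref{measure} for functions with compact support in the chart. The operator $R_j$ need no longer be skew. But its trace is still $0$, because the covariant derivative and the Lie derivative along $\sigma^{-1}\partial_j$ both annihilate the local volume form. A partition of unity then gives the formula for $(D^\nabla)^*$ on all compactly supported spinor fields.

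\end{document}
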